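\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\tww}{\mathbf{tww}}
\DeclareMathOperator{\tw}{\mathbf{tw}}
\newcommand{\case}[1]{\medskip\noindent\emph{#1}}

\title{Tight twin-width bounds for bounded-treewidth graphs\\ and planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacob and Pilipczuk bounded the twin-width $\tww(G)$ by $3\cdot 2^{\tw(G)-1}$, where $\tw(G)$ is the treewidth, and by $183$ when $G$ is planar. The planar bound has since been lowered to $8$. We determine the optimal bound asymptotically in the first case and exactly in the second:
\begin{itemize}
\item $\tww(G)\le 2^{\tw(G)}$ for every graph $G$,
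\item there are graphs of treewidth at most $k$ and twin-width $(1-o(1))2^k$,
\item $\tww(G)\le 7$ for every planar graph $G$, which matches the lower bound of Kr\'al' and Lamaison.
\end{itemize}
The planar bound rests on a recursion over fundamental cycles whose invariant retains some planarity of the contracted graph, and on an order of contractions adapted to that invariant.
\end{abstract}

\section{Introduction}

Twin-width, introduced by Bonnet, Kim, Thomass\'e and Watrigant~\cite{BKTW}, measures how well a graph can be reduced to one vertex by merging vertices with similar neighbourhoods. It is bounded on planar graphs and on graphs of bounded treewidth, but the general arguments give poor constants. Jacob and Pilipczuk~\cite{JP} proved explicit bounds for both classes. In this paper we replace them by tight ones.

For treewidth $k$, the bound of~\cite{JP} is $3\cdot2^{k-1}$. Heinrich and Ra{\ss}mann~\cite{HR} extended it to tree decompositions of bounded adhesion, with the same leading term. Bonnet and D\'epr\'es~\cite{BD} showed that exponential growth is necessary. Optimizing the parameters in their theorem gives the lower bound $2^{k-2}$, so a factor of $6$ remained. We first close this gap, by showing that the maximum twin-width is at most $2^k$ and at least $(1-o(1))2^k$.

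For planar graphs, Jacob and Pilipczuk obtained the bound $183$, and Bonnet, Kwon and Wood~\cite{BKW} independently obtained $583$. These were improved to $37$ by Bekos, Da Lozzo, Hlin\v{e}n\'y and Kaufmann~\cite{BDHK}, to $9$ by Hlin\v{e}n\'y~\cite{H}, and to $8$ by Hlin\v{e}n\'y and Jedelsk\'y~\cite{HJ}. Kr\'al' and Lamaison~\cite{KL} constructed a planar graph of twin-width $7$. Our main result is that every planar graph has twin-width at most $7$, so the maximum is exactly $7$.

The planar proof follows the framework of~\cite{H,HJ}. From there we take left-aligned BFS trees, the recursion over fundamental cycles, contraction level by level, and the device of moving a part to an earlier level. To this we add an invariant that records how the parts lie relative to the chords of the cycle and forbids crossing diagonals along one of its sides. The direction of these diagonals then dictates the order in which levels are contracted.

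The value $7$ was anticipated. In the arXiv version of~\cite{HJ}, Hlin\v{e}n\'y and Jedelsk\'y announce it as the outcome of a long case analysis that was not yet fully written up, and \cite{KPS} mentions a promising approach to it. We know of no complete proof in the literature, and we have not seen the announced argument.

\section{Preliminaries}

Graphs are finite and simple. Two disjoint vertex sets $x,y$ are \emph{adjacent}, written $x\sim y$, if some edge joins them. They are \emph{complete} to each other if all edges between them are present, and \emph{red-adjacent} if they are adjacent but not complete. We identify a vertex with its singleton. Given a partition of the vertex set, $N(x)$ is the set of parts adjacent to the part $x$, called its \emph{neighbours}, and $N[x]=N(x)\cup\{x\}$. The \emph{red degree} of $x$ is the number of parts red-adjacent to it.

A \emph{$d$-contraction sequence} starts with the partition into singletons and merges two parts at a time until one part remains, keeping all red degrees at most $d$. The \emph{twin-width} $\tww(G)$ is the least $d$ for which $G$ has such a sequence. It is monotone under induced subgraphs and equals the maximum over the connected components. Note that the number of neighbours of a part cannot increase when two other parts are merged.

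The \emph{treewidth} $\tw(G)$ is the least width of a tree decomposition of $G$. Equivalently, it is the least $k$ such that $G$ is a spanning subgraph of a chordal graph with clique number at most $k+1$. We use the classical fact that the complete binary tree of height $h$ has pathwidth $\lceil h/2\rceil$. It implies that every ordering of the vertices of this tree has a prefix with at least $h/2$ edges leaving it.

Let $G$ be a connected plane graph and $T$ a BFS spanning tree rooted on the outer face. An edge $e\notin E(T)$ closes a unique cycle $C_e$ with $T$. The vertex $u$ of $C_e$ nearest to the root is its \emph{sink}. We list $C_e$ counterclockwise as
\[
u=l_0,\ l_1,\dots,l_\alpha,\ r_\beta,\dots,r_1,\ r_0=u,\qquad\text{where } e=l_\alpha r_\beta,
\]
and call $l_0\dots l_\alpha$ and $r_0\dots r_\beta$ its \emph{left} and \emph{right paths}. Since $T$ is a BFS tree, $\alpha,\beta\ge1$ and $|\alpha-\beta|\le1$. We write $G_e$ for the subgraph drawn in the closed disc bounded by $C_e$, and $I_e$ for the set of vertices in the open disc. The tree $T$ is \emph{left-aligned} if $\alpha\in\{\beta,\beta+1\}$ for every $e\notin E(T)$.

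\begin{lemma}[{\cite[Section 2]{HJ}}]\label{lem:bfs}
A connected plane graph has a left-aligned BFS tree rooted at any prescribed vertex of its outer face.
\end{lemma}

\section{Twin-width of graphs of bounded treewidth}

The upper bound modifies the procedure of~\cite{JP}: adjacency to a parent is forgotten one step earlier.

\begin{theorem}\label{thm:upper}
Every graph $G$ satisfies $\tww(G)\le2^{\tw(G)}$.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected and has treewidth $k\ge1$. Put $q=2^{k-1}$. Take a perfect elimination ordering of a chordal completion with clique number $k+1$. Let $S(v)$ be the set of later neighbours of $v$ in the completion, and let the parent $\pi(v)$ be the earliest of them. This defines a rooted tree. Let $T_v$ consist of $v$ and its descendants. Every edge joins a vertex to an ancestor, and every edge leaving $T_v$ ends in $S(v)$.

The \emph{$v$-type} of a vertex of $T_v$ is its neighbourhood in $S(v)\setminus\{\pi(v)\}$, taken in $G$. There are at most $q$ such types. We show by induction that $T_v$ can be merged into its $v$-type classes so that, throughout, parts in $T_v$ have red degree at most $2q$, the vertex $\pi(v)$ has red degree at most $q$, and all other vertices have red degree $0$. At the root this is the theorem.

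We process the children of $v$ in turn, maintaining the partition $\mathcal B$ of the processed subtrees into $v$-type classes. For the next child $u$, first apply the induction hypothesis, which gives a partition $\mathcal A$ of $T_u$ into at most $q$ parts. Meanwhile $v$ has at most $q$ red neighbours in $\mathcal B$ and at most $q$ in $T_u$. Outside $T_u$, a part of $\mathcal A$ can be red-adjacent only to $v$, so all its vertices have the same $v$-type. Move the parts of $\mathcal A$ to $\mathcal B$ one at a time, merging each with the part of the same $v$-type if there is one.

Before the first of these merges, the parts of $\mathcal A\cup\mathcal B$ have red degree at most $q+1\le 2q$. After it there are at most $2q-1$ such parts, and they can be red-adjacent only to each other, to $v$ and to $\pi(v)$. So their red degrees, and that of $v$, stay at most $2q$. Only parts of $\mathcal B$ are red-adjacent to $\pi(v)$. After the last child, we move $v$ to $\mathcal B$ in the same way.
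\end{proof}

The next theorem shows that this bound is optimal up to a factor $1-O(\log\log k/\log k)$.

\begin{theorem}\label{thm:lower}
Let $m\ge20$ and $k>9m(3m)^m$ be integers. There is a graph of treewidth at most $k$ and twin-width at least $(1-5/m)2^k-4$.
\end{theorem}

Put $q=2^{k-1}$ and $\delta=5/m$. Let $X$ be a set of $k-1$ vertices, and call its $q$ subsets \emph{colours}. The graph $G$ consists of $X$ and the following disjoint rooted trees, whose roots have colour $\varnothing$.
\begin{itemize}
\item A tree $T$ with all leaves at the same sufficiently large depth, in which every non-leaf has five children of each colour.
\item For each $v\in V(T)$ and $x\in X$, a tree $F_{v,x}$ with all leaves at depth $2q$, in which every non-leaf has one child of each colour not containing $x$. All its vertices are joined to $v$.
\end{itemize}
Each vertex outside $X$ is also joined to the elements of its colour. A coloured tree attached to $X$ in this way is the construction of Bonnet and D\'epr\'es~\cite{BD}, and Claim~\ref{cl:spread} below adapts their argument. The trees $F_{v,x}$ are the additional ingredient.

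Take a bag $X\cup\{v,v'\}$ for each edge $vv'$ of $T$, a bag $X\cup\{v\}$ for each vertex of $T$, and a bag $(X\setminus\{x\})\cup\{v,a,a'\}$ for each edge $aa'$ of $F_{v,x}$. These form a tree decomposition of width $k$. They also show that $G'=G-X$ has treewidth at most $2$, so $G'$ contains no $K_{3,3}$. The degrees in $G'$ are bounded by a number $\Delta$ depending only on $k$.

Suppose that $G$ has a $d$-contraction sequence with $d<2(1-\delta)q-4$. We stop it just before the first merge involving a vertex of $X$. For the rest of this section, parts, neighbourhoods and distances refer to the resulting partitions of $G'$. A part has at most $d+\Delta$ neighbours, so a ball of radius $2$ contains at most $L=(2q+\Delta)^2$ parts.

A part is \emph{pure} if all its vertices have the same colour. Every other part is red-adjacent to a vertex of $X$, so fewer than $2qk$ parts are impure. A part with at least three vertices is \emph{heavy}, and so are its vertices. Other parts and vertices are \emph{light}. Since $G'$ has no $K_{3,3}$, a heavy part $P$ is complete to at most two parts, and hence
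\begin{equation}\label{eq:heavy}
|N[P]|\le d+3\le2q.
\end{equation}
Put $n=2qkL+L^2$ and $h=24(qn+1)$.

\begin{claim}\label{cl:spread}
Suppose that at some time all vertices of a complete binary subtree of $T$ of height $h$ are heavy. Then at some earlier time the heavy vertices of this subtree occupy at least $n$ parts.
\end{claim}

\begin{proof}
Order the vertices of the subtree by the time at which they become heavy. Some prefix is left by at least $h/2$ of its edges. One merge makes at most four vertices heavy, so at some time at least $h/2-12=12qn$ of its edges join a heavy vertex to a light one. By~\eqref{eq:heavy}, a heavy part is adjacent to at most $4q$ light vertices, so it meets at most $12q$ of these edges.
\end{proof}

A \emph{core} is a nonempty set $K$ of pure parts, none a singleton, such that at least $(1-\delta)q$ colours occur in $N[Q]\cap K$ for every $Q\in K$.

\begin{claim}\label{cl:core}
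If a heavy part $P$ contains a vertex $v$ of $T$ and all parts in $N[P]$ are pure, then $N[P]$ contains a core.
\end{claim}

\begin{proof}
Fix $x\in X$. For $0\le i\le2q$, consider the set of parts meeting $F_{v,x}$ at depth at most $i$. These are nested nonempty subsets of $N[P]$, so by~\eqref{eq:heavy} two consecutive ones coincide. Call this set $Z_x$. For every $Q\in Z_x$, every colour not containing $x$ occurs in $N[Q]\cap Z_x$. Define
\[
w(Q)=\{x\in X:Q\in Z_x\},\qquad K_i=\{Q\in N[P]:|w(Q)|\ge|X|/(3m)^i\}.
\]
Call a colour \emph{rare} if at most $m$ parts of $N[P]$ have it. All but at most $2q/m$ colours are rare. For nonempty $Y\subseteq X$, Chebyshev's inequality shows that all but at most $9q/|Y|$ colours $c$ satisfy $|Y\setminus c|\ge|Y|/3$.

In particular, some rare colour $c$ has $|X\setminus c|\ge|X|/3$. It occurs in $Z_x$ for every $x\notin c$, so some part of colour $c$ lies in $K_1$. Now let $1\le i\le m$ and $Q\in K_i$, so that $|w(Q)|\ge9m$. All but at most $3q/m$ colours $c$ are rare and satisfy $|w(Q)\setminus c|\ge|w(Q)|/3$. By the same pigeonhole argument, each such colour occurs in $N[Q]\cap K_{i+1}$.

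The sets $K_i$ are nested, so $|K_{i+1}\setminus K_i|\le2q/m$ for some $1\le i\le m$. Then at least $(1-\delta)q$ colours occur in $N[Q]\cap K_i$ for every $Q\in K_i$. Finally, such a $Q$ contains a vertex of some $F_{v,x}$. If it were a singleton, we would have $|N[Q]|\le q/2+3<(1-\delta)q$. Thus $K_i$ is a core.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We first find a heavy part far from all impure parts. The merge at which we stopped joins some $x\in X$ to another set. Choose a vertex $y$ of that set. At most $\Delta$ vertices of colour $\{x\}$ are adjacent to $y$, and the others must lie in at most $d+1$ parts. If $T$ is deep enough, it follows that some vertex of $T$ at height at least $2h$ above the leaves is heavy when we stop.

By~\eqref{eq:heavy}, at most $4q$ of the $5q$ children of a heavy non-leaf are light. We thus get a complete binary subtree of height $h$ whose vertices are all heavy and all at height at least $h$ in $T$. Apply Claim~\ref{cl:spread}. Since $n>2qkL$, at some time $s$ one of these vertices, say $v$, lies in a heavy part $P$ such that all parts within distance $2$ of $P$ are pure. Let $K\subseteq N[P]$ be a core at time $s$.

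Next we find a large binary tree inside the parts of $K\cup\{P\}$. Let $Q\in K\cup\{P\}$ be heavy and contain a non-leaf $z$ of $T$. All $q$ colours occur among the at most $d+3$ pure parts of $N[Q]$, so at least $2q-d-3>\delta q$ colours occur exactly once. At least $(1-\delta)q$ colours occur in $N[Q]\cap K$; this also holds for $Q=P$, as $K\subseteq N[P]$. Hence some member of $K$ is the only part of its colour in $N[Q]$. It contains five children of $z$, and so it is heavy. Iterating from $v$ gives a complete binary subtree of height $h$ whose vertices lie in heavy members of $K\cup\{P\}$.

By Claim~\ref{cl:spread}, at some time $s'<s$ the heavy vertices of this subtree occupy more than $L^2$ parts. Greedily choose more than $L$ of these parts at pairwise distance at least $3$. Every member of their closed neighbourhoods is contained, at time $s$, in a part within distance $2$ of $P$, and is therefore pure. Claim~\ref{cl:core} gives more than $L$ pairwise disjoint cores at time $s'$. At time $s$ their members lie in at most $L$ parts, all pure. So two of the cores, $K'$ and $K''$, have members that end up in a common part.

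Consider the first merge that unites a member of $K'$ with a member of $K''$, and let $Q',Q''$ be the merged parts. Just before it, every part containing a member of $K'\cup K''$ is pure, and no part contains members of both cores. Hence $|N[Q']\cup N[Q'']|\ge2(1-\delta)q$. The union $Q'\cup Q''$ is heavy, and its closed neighbourhood has at least $2(1-\delta)q-1>d+3$ parts. This contradicts~\eqref{eq:heavy}.
\end{proof}

\section{Twin-width of planar graphs}

\begin{theorem}\label{thm:planar}
Every planar graph has twin-width at most $7$.
\end{theorem}

By adding vertices inside faces, every planar graph can be made an induced subgraph of a simple triangulation. So let $G$ be a plane triangulation, and let $T$ be a left-aligned BFS tree given by Lemma~\ref{lem:bfs}.

When working with an edge $e\notin E(T)$, we take adjacency in $G_e$, so edges drawn outside $C_e$ are ignored. Vertices outside $I_e$ are singleton parts. An undefined symbol, such as $l_{\alpha+1}$ or an unused name of a part, stands for the empty set. It is adjacent to nothing, and merging with it does nothing.

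A partition of $I_e$ is \emph{reduced} if its parts can be given distinct names among $c_1,c_2,\dots$ and $t_1,t_2,\dots$ so that the following hold for all $i\ge1$.
\begin{itemize}
\item[(R1)] $N(c_i)\subseteq\{l_{i-1},l_i,l_{i+1},r_{i-1},r_i,c_{i-1},c_{i+1}\}$ and $N(t_i)\subseteq\{l_i,l_{i+1},r_i\}$, except that $c_1\sim t_1$ is allowed. Moreover, $c_1$ is complete to the sink.
\item[(R2)] If $l_i\sim c_{i+1}$, then $l_{i+1}$ is adjacent to neither $c_i$ nor $r_i$.
\item[(R3)] If $l_{i+1}\sim r_i$, then $c_i\not\sim c_{i+1}$.
\item[(R4)] If $l_i\sim r_i$, then $c_i\not\sim l_{i+1}$ and, provided $i\ge2$, also $c_i\not\sim c_{i+1}$.
\item[(R5)] If $t_i\ne\varnothing$, then $l_{i+1}$ is adjacent to $c_i$ or $r_i$ and, provided $i\ge2$, also $l_i\sim r_i$.
\end{itemize}
Informally, the $c_i$ form a column between the two paths, and (R2)--(R4) forbid certain crossings. For $i\ge2$, the part $t_i$ is the content of a triangle $l_il_{i+1}r_i$. The part $t_1$ holds vertices that cannot join $c_1$ without creating a red edge at the sink.

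In a reduced partition, $r_i$ with $i\ge1$ is adjacent to at most \emph{three} parts of $I_e$, namely $c_i,t_i,c_{i+1}$. The vertex $l_i$ with $i\ge1$ is adjacent to at most \emph{four}: the candidates are $c_{i-1},t_{i-1},c_i,t_i,c_{i+1}$, and $l_i\sim c_{i+1}$ forces $t_i=\varnothing$ by (R2) and (R5).

\begin{lemma}\label{lem:main}
For every edge $e\notin E(T)$, the singletons of $I_e$ can be merged into a reduced partition so that, at all times,
\begin{itemize}
\item the parts of $I_e$ and the vertices $l_1,\dots,l_\alpha$ have red degree at most $7$,
\item the vertices $r_1,\dots,r_\beta$ have red degree at most $3$,
\item the sink has red degree $0$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the number of faces of $G_e$. Call a partition of $I_e$ \emph{almost reduced} if it satisfies (R1)--(R5) once the edge $e$ is deleted from $G_e$.

\paragraph{It suffices to reach an almost reduced partition.}
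In such a partition, only the conditions with index $\beta$ can fail, and $t_i=\varnothing$ for $i>\beta$. Merge the parts $c_i$ with $i>\beta$, starting from the largest index, into one part $x$. Each part so created has at most four neighbours, and $N(x)\subseteq\{l_\beta,l_{\beta+1},r_\beta,c_\beta\}$. Then proceed as follows.
\begin{itemize}
\item If $\alpha=\beta=1$, keep $x$ as $c_2$.
\item If $\alpha=\beta+1$, and $\beta=1$ or $l_\beta\sim r_\beta$, add $x$ to $t_\beta$. When $\beta\ge2$, we have $x\not\sim c_\beta$ by (R4).
\item Otherwise add $x$ to $c_\beta$. Here $\beta\ge2$, and either $l_{\beta+1}$ does not exist or $l_\beta\not\sim r_\beta$.
\end{itemize}
In each case the conditions now hold at index $\beta$ and are preserved at the other indices. No vertex of $C_e$ gains neighbours and $c_1$ is untouched, so the degree bounds are respected.

\paragraph{Splitting the disc.}
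Let $l_\alpha r_\beta w$ be the face inside $C_e$ incident with $e$. Suppose first that $w\in V(C_e)$. As $T$ is a BFS tree, $w\in\{l_{\alpha-1},r_{\beta-1}\}$. If $w$ is the sink, then $I_e=\varnothing$. Otherwise the face has exactly one other non-tree edge $e'$, which has the same sink and satisfies $I_{e'}=I_e$. After deleting $e$, the only vertex of $C_e$ outside $C_{e'}$ is adjacent only to its parent. So a reduced partition for $e'$ is almost reduced for $e$, and induction applies.

From now on $w\in I_e$. Let $p_0,\dots,p_\gamma=w$ be the path in $T$ from the sink to $w$, and let $p_j$ be its last vertex on $C_e$. Put
\[
\sigma=\begin{cases}j&\text{if }p_j=l_j,\\0&\text{otherwise,}\end{cases}
\qquad\qquad
\tau=\begin{cases}j&\text{if }p_j=r_j,\\0&\text{otherwise.}\end{cases}
\]
Let $A=G_{l_\alpha w}$ and $B=G_{wr_\beta}$. If one of these two edges belongs to $T$, the corresponding graph is just that edge and has empty interior. The left and right paths of $A$ are $l_\sigma\dots l_\alpha$ and $p_\sigma\dots p_\gamma$. Those of $B$ are $p_\tau\dots p_\gamma$ and $r_\tau\dots r_\beta$. The graph $G_e$ is the union of $A$, $B$ and $e$, and $A\cap B$ is the path $p_j\dots p_\gamma$.

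Apply the induction hypothesis \emph{first to $B$ and then to $A$}. While $A$ is processed, a vertex $p_i$ with $i>j$ has at most four red neighbours in $B$ and at most three in $A$. The vertex $p_j$ is the sink of $A$ or of $B$, and receives no red edge from that side. So all the required bounds hold up to this point.

Name the parts of $A$ as $a_i,t_i$ for $i>\sigma$, and those of $B$ as $b_i,t'_i$ for $i>\tau$. Indices are shifted to agree with those of $l_i,p_i,r_i$. Thus the special index $1$ in (R1)--(R5) becomes $\sigma+1$ for $A$ and $\tau+1$ for $B$. Left-alignment, applied to the edges of $A$ and of $B$ joining their left and right paths, shows that for $i>j$ the neighbours of $p_i$ on $C_e$ are among $p_{i-1},l_i,l_{i+1},r_{i-1},r_i$.

\paragraph{Preparation.}
To merge $x$ \emph{into} $y$ means that the union is named $y$ and that $x$ becomes empty. We perform the following steps.
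\begin{itemize}
\item[(P1)] For every $i\ge j$, merge $t'_i$ into $b_{i+1}$.
\item[(P2)] If $\sigma\ge1$, merge $t_{j+1}$ into $a_{j+1}$.
\item[(P3)] If $\sigma\ge1$ and $p_{j+1}$ is adjacent to $l_{j+1}$ but to neither $l_{j+2}$ nor $r_{j+1}$, merge $a_{j+1}$ into $p_{j+1}$.
\item[(P4)] If $\tau=j$ and $p_{j+1}\not\sim l_{j+2}$, merge $b_{j+1}$ into $p_{j+1}$.
\end{itemize}
In (P1) and (P2), the neighbours of the union stay within the seven-element list that (R1) gives for the receiving part. At most one of (P3) and (P4) applies. In (P3), conditions (R4) and (R5) show that $t_{j+1}$ was empty from the start and that $a_{j+1}\not\sim l_{j+2}$. So in both steps the union is complete to $p_j$, and its other neighbours are among
\begin{align*}
\text{(P3)}:&\quad l_{j+1},\ a_{j+2},\ p_{j+2},\ b_j,\ b_{j+1},\ b_{j+2},\ r_j;\\
\text{(P4)}:&\quad l_{j+1},\ a_{j+1},\ t_{j+1},\ a_{j+2},\ p_{j+2},\ b_{j+2},\ r_{j+1}.
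\end{align*}

After the preparation, apart from a possible adjacency $a_1\sim t_1$, we have for all $i>j$
\begin{equation}\label{eq:lists}
\begin{aligned}
N(a_i)&\subseteq\{l_{i-1},l_i,l_{i+1},p_{i-1},p_i,a_{i-1},a_{i+1}\},\\
N(t_i)&\subseteq\{l_i,l_{i+1},p_i\},\\
N(p_i)&\subseteq\{l_i,l_{i+1},r_{i-1},r_i,p_{i-1},p_{i+1},a_i,t_i,a_{i+1},b_{i-1},b_i,b_{i+1}\},\\
N(b_i)&\subseteq\{p_{i-1},p_i,p_{i+1},r_{i-1},r_i,b_{i-1},b_{i+1}\}.
\end{aligned}
\end{equation}
The following facts also hold for all $i>j$.
\begin{itemize}
\item[(F1)] If $l_i\sim a_{i+1}$, then $l_{i+1}$ is adjacent to none of $a_i,t_i,p_i$.
\item[(F2)] If $p_i\sim l_{i+1}$, then $a_i\not\sim a_{i+1}$.
\item[(F3)] If $p_i\sim l_i$ and $p_i\not\sim l_{i+1}$, then $t_i=\varnothing$ and $a_i\not\sim l_{i+1}$. If $p_i\not\sim l_i$ and $i\ge2$, then $t_i=\varnothing$.
\item[(F4)] If $p_i\sim l_i$ and $i\ge\sigma+2$, then $a_i$ is adjacent to neither $l_{i+1}$ nor $a_{i+1}$.
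\item[(F5)] If $p_i\sim r_i$ and $i\ge\tau+2$, then $b_i$ is adjacent to neither $p_{i+1}$ nor $b_{i+1}$.
\item[(F6)] Let $p_i\not\sim r_i$ and $i\ge\tau+2$. If $p_i\sim b_{i+1}$, then $p_{i+1}$ is adjacent to neither $b_i$ nor $r_i$. If $p_{i+1}\sim r_i$, then $b_{i+1}$ is adjacent to neither $p_i$ nor $b_i$.
\end{itemize}
Before the preparation, (F1)--(F4) follow from (R2)--(R5) for $A$, and (F5)--(F6) follow from (R2)--(R4) for $B$. We check that they survive it. For $i\ge\tau+2$, step (P1) adds to $b_i$ a set adjacent to neither $p_{i+1}$ nor $b_{i+1}$. It adds to $b_{i+1}$ a set that is not adjacent to $b_i$, and that is empty in (F6) by (R5). Step (P2) adds a set not adjacent to $a_{j+2}$, and this set is empty under the hypothesis of (F1), or the first hypothesis of (F3), at index $j+1$. Steps (P3) and (P4) do not change the adjacency of $p_{j+1}$ to $l_{j+1}$ and $l_{j+2}$. Finally, (P3) creates no adjacency in $B$, and (P4) alters only sets of index $\tau+1$.

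\paragraph{Rows.}
For $i>j$, \emph{row $i$} consists of $a_i,t_i,p_i,b_i$, and later of the parts formed from them. The exception is $t_1$, which belongs to no row. If $j\ge1$, row $j$ consists of whichever of $a_j,b_j$ is defined.

We will sometimes \emph{lift} $a_i$, that is, transfer it from row $i$ to row $i-1$. This happens only when
\begin{equation}\label{eq:lift}
i\ge j+2,\qquad i\ge\tau+3,\qquad p_i\sim l_i,\qquad p_{i-1}\not\sim l_i.
\end{equation}
By (F4), the lifted part has its neighbours among $l_{i-1},l_i,p_{i-1},p_i,a_{i-1}$. After the lift, row $i$ is no longer adjacent to $l_{i-1}$. Together with~\eqref{eq:lists} and (F1), this gives two properties that hold at all times for every $i>j$.
\begin{itemize}
\item[(I1)] The neighbours of row $i$ are among $l_{i-1},l_i,l_{i+1},r_{i-1},r_i$, the parts of rows $i-1$ and $i+1$, and $t_1$ if $i=1$.
\item[(I2)] If row $i+1$ is adjacent to $l_i$, then row $i$ is not adjacent to $l_{i+1}$.
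\end{itemize}
An \emph{upper neighbour} of row $i$ is a part outside it and adjacent to it, other than $l_i,l_{i+1},r_{i-1},r_i$ and the parts of row $i+1$.

\begin{claim}\label{cl:close}
Let $i>j$. Suppose that rows $i,i+1,\dots$ have at most two parts each, and that row $i$ has at most two upper neighbours. Then each of these rows can be merged into one part so that every new part has at most seven neighbours.
\end{claim}

\begin{proof}
We use downward induction on $i$; beyond the last nonempty row there is nothing to do. Suppose that row $i+1$ is not adjacent to $l_i$. Its upper neighbours then lie in row $i$, so we first apply the claim to $i+1$. Afterwards we merge row $i$. The union sees at most two upper neighbours, the vertices $l_i,l_{i+1},r_{i-1},r_i$, and one part of row $i+1$.

Otherwise, row $i$ is not adjacent to $l_{i+1}$ by (I2), and we merge it first. The union sees at most two upper neighbours, the vertices $l_i,r_{i-1},r_i$, and two parts of row $i+1$. The upper neighbours of row $i+1$ are now at most this union and $l_i$, so the claim applies to $i+1$.
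\end{proof}

\paragraph{Reducing each row to two parts.}
Rows beyond $\gamma$ already have at most two parts, by (F3). We \emph{treat} the rows $i=\gamma,\gamma-1,\dots,j+1$ in this order, leaving at most two parts in each. When the turn of row $i$ comes, it is as the preparation left it, unless $a_{i+1}$ has been lifted. A lift will always take one of two forms.
\begin{itemize}
\item[(L1)] We have $p_i\not\sim l_i$, and $a_{i+1}$ is merged into $a_i$.
\item[(L2)] We have $p_i\sim l_i$, and $a_{i+1}$ takes the unused name $t_i$. Then $N(t_i)\subseteq\{l_i,l_{i+1},p_i,p_{i+1}\}$, and $p_{i+1}$ is the only part of row $i+1$ adjacent to row $i$.
\end{itemize}

The treatment of row $i$ begins as follows. If $p_i\sim l_{i+1}$, then $a_{i+1}$ has not been lifted, and by (F1) and (F2) the upper neighbours of row $i+1$ are among $p_i,b_i$. In this case we apply Claim~\ref{cl:close} to $i+1$. Now let $D$ be the set of neighbours of row $i$ among $l_{i+1}$ and the parts of row $i+1$. Then
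\begin{equation}\label{eq:D}
|D|\le2\qquad\text{whenever $p_i\sim l_i$ or $p_i\sim l_{i+1}$.}
\end{equation}
Indeed, if $p_i\sim l_{i+1}$, then row $i+1$ has at most one part. Otherwise either (L2) occurred, or $l_{i+1}\notin D$ by (F3).

We continue with the first of the following cases that applies. Each displayed line gives a part created by one merge, followed by a list containing all its neighbours. The lists are read off from~\eqref{eq:lists} and the stated facts, and each has at most seven members.

\case{Case 1: $i=\tau+1$.} Here $\tau=j$, and nothing has been lifted into this row. Merge $p_i$ with $b_i$. The union is complete to $p_j=r_j$, and its other neighbours are among $a_i,t_i,l_i,l_{i+1},r_i$ and the two parts of row $i+1$. If $i\ge2$, also merge $a_i$ with $t_i$. The neighbours of this union lie in the list for $a_i$ in~\eqref{eq:lists}.

\case{Case 2: $p_i\not\sim l_i$.} Now $i\ge\tau+2$, so $t_i=\varnothing$ by (F3). The set $p_i\cup b_i$ has at most two neighbours in $D$, since either~\eqref{eq:D} applies or this set is not adjacent to $l_{i+1}$. Form
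\[
p_i\cup b_i:\quad p_{i-1},\ b_{i-1},\ r_{i-1},\ a_i,\ r_i,\ \text{two members of }D.
\]

In all remaining cases $p_i\sim l_i$. Hence $|D|\le2$, the part $a_i$ is as the preparation left it, and $N(t_i)\subseteq\{l_i,p_i\}\cup D$.

\case{Case 3: $b_{i-1}$ is adjacent to neither $p_i$ nor $b_i$.} Form
\begin{align*}
t_i\cup b_i:&\quad p_{i-1},\ r_{i-1},\ l_i,\ p_i,\ r_i,\ D;\\
t_i\cup b_i\cup p_i:&\quad p_{i-1},\ r_{i-1},\ l_i,\ a_i,\ r_i,\ D.
\end{align*}

\case{Case 4: $p_{i-1}\sim l_i$.} If $i-1>j$, then $a_i$ is adjacent to neither $l_{i-1}$ nor $a_{i-1}$, by (F1) and (F2). If $i-1=j$, then $\sigma=j$ because Case 1 does not apply, so $l_{i-1}=p_{i-1}$ and $a_{i-1}=\varnothing$. In both situations we can form
\[
a_i\cup t_i:\quad p_{i-1},\ l_i,\ p_i,\ D.
\]
If $p_i\not\sim r_i$, continue with
\[
a_i\cup t_i\cup p_i:\quad p_{i-1},\ b_{i-1},\ r_{i-1},\ l_i,\ b_i,\ D.
\]
Suppose instead that $p_i\sim r_i$. By (F5), $b_i$ has no neighbour in $D$, and row $i+1$, if it was treated, fell under Case 2 or 3. So $a_{i+1}$ was not lifted. If $p_i\sim l_{i+1}$, the only possible neighbour of $a_i\cup t_i$ in $D$ is $l_{i+1}$, by (F2). Otherwise it is the part containing $a_{i+1}$, by (F3). Continue with
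\[
a_i\cup t_i\cup b_i:\quad p_{i-1},\ b_{i-1},\ r_{i-1},\ l_i,\ p_i,\ r_i,\ \text{one member of }D.
\]

In the last two cases, $p_{i-1}\not\sim l_i$ and $b_{i-1}$ is adjacent to $p_i$ or $b_i$. We have $i\ge j+2$, since $i=j+1$ would give $p_{i-1}=l_{i-1}\sim l_i$. We also have $i\ge\tau+3$, since $i=\tau+2$ would give $\tau=j$, and (P4) would have emptied $b_{i-1}$. Thus~\eqref{eq:lift} holds and (F4) applies at index $i$. Moreover, (F5) gives $p_{i-1}\not\sim r_{i-1}$, so (F6) applies at index $i-1$.

\case{Case 5: $p_{i-1}\not\sim l_{i-1}$.} Lift $a_i$ as in (L1), forming
\[
a_{i-1}\cup a_i:\quad l_{i-2},\ a_{i-2},\ p_{i-2},\ l_{i-1},\ p_{i-1},\ l_i,\ p_i.
\]
This union is now called $a_{i-1}$. Then perform one of the following merges, where the second list uses (F6):
\begin{align*}
\text{if }b_i\not\sim p_{i-1},\qquad t_i\cup b_i:&\quad b_{i-1},\ r_{i-1},\ l_i,\ p_i,\ r_i,\ D;\\
\text{if }b_i\sim p_{i-1},\qquad t_i\cup p_i:&\quad a_{i-1},\ p_{i-1},\ l_i,\ b_i,\ r_i,\ D.
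\end{align*}

\case{Case 6: $p_{i-1}\sim l_{i-1}$.} By (F3), $t_{i-1}=\varnothing$. We claim that $a_{i-1}\not\sim a_i$. If $i-1\ge\sigma+2$, this is (F4). Otherwise $i=\sigma+2$, so $\sigma=j\ge1$ and (P3) has emptied $a_{i-1}$. Hence
\[
N(a_i)\subseteq\{l_{i-1},p_{i-1},l_i,p_i\}.
\]
If $p_i\sim r_{i-1}$, then $b_i$ is adjacent to neither $p_{i-1}$ nor $b_{i-1}$, by (F6). Form
\[
t_i\cup b_i:\quad r_{i-1},\ l_i,\ p_i,\ r_i,\ D,
\]
and lift $a_i$ under the name $t_{i-1}$. The last two displays show that (L2) holds.

If $p_i\not\sim r_{i-1}$ and $p_i\not\sim r_i$, form
\begin{align*}
a_i\cup t_i:&\quad l_{i-1},\ p_{i-1},\ l_i,\ p_i,\ D;\\
a_i\cup t_i\cup p_i:&\quad l_{i-1},\ p_{i-1},\ b_{i-1},\ l_i,\ b_i,\ D.
\end{align*}

If $p_i\not\sim r_{i-1}$ and $p_i\sim r_i$, then $b_i$ has no neighbour in $D$ by (F5). Form
\begin{align*}
a_i\cup b_i:&\quad l_{i-1},\ p_{i-1},\ b_{i-1},\ r_{i-1},\ l_i,\ p_i,\ r_i;\\
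t_i\cup p_i:&\quad p_{i-1},\ b_{i-1},\ l_i,\ a_i\cup b_i,\ r_i,\ D.
\end{align*}

This completes the treatment of row $i$. Once row $j+1$ has been treated, its upper neighbours are at most $l_j$ and the part of row $j$ if $j\ge1$, and at most $t_1$ if $j=0$. By Claim~\ref{cl:close}, we can merge each row into a single part.

\paragraph{Red degrees.}
We verify the bounds from the start of the preparation onwards.

Each part inherited from $A$ or $B$, and each part created since, has at most seven neighbours when it appears, apart possibly from a vertex of $C_e$ to which it is complete. This remains true as long as the part exists. Inside $I_e$, it remains to consider a singleton $p_i$. Its edges to $C_e$ are not red, and during (P1) and (P2) it has at most $3+4$ red neighbours. After that, as long as $p_{i+1}$ is a singleton or does not exist, its red neighbours are among the parts containing
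\[
a_i,\ t_i,\ a_{i+1},\ b_{i-1},\ b_i,\ b_{i+1},\ p_{i-1}.
\]
In the treatment of row $i+1$, the vertex $p_{i+1}$ can take part only in the last merge. At the end of that treatment, $p_i$ is adjacent to at most seven parts of $I_e$, namely $a_i,t_i,b_i,p_{i-1},b_{i-1}$ and two parts of row $i+1$. This number does not increase later.

The neighbours of the sink in $I_e$ lie in $a_1,p_1,b_1$. These sets are complete to the sink and are merged only with each other, so its red degree stays $0$.

A vertex $l_i$ with $i\ge1$ starts with at most six neighbouring parts in $I_e$. If $i>\sigma$, these are four parts of $A$ and $p_{i-1},p_i$. If $i\le\sigma$, they are four parts of $B$ and, when $i=\sigma$, also $a_{j+1},p_{j+1}$.

Finally consider $r_i$ with $i\ge1$. If $i<j$, it is adjacent to at most three parts of $I_e$. If $i=j=\tau$, it can be adjacent only to $a_j,t_j,a_{j+1},p_{j+1},b_{j+1}$. The last two are complete to $r_j$, and are merged only with each other until row $j+1$ becomes one part. So $r_j$ has at most three red neighbours.

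Otherwise $i\ge j$ and $i>\tau$. During (P1) the red neighbours of $r_i$ are at most three parts of $B$. After (P1), its neighbours in $I_e$ lie in $b_i,b_{i+1},p_i,p_{i+1}$, and we are done if $i=j$ or $p_i\not\sim r_i$. So let $i>j$ and $p_i\sim r_i$. If $i=\tau+1$, then by (P4) and Case 1, the part of $p_i$ contains $b_i$ as soon as it is not a singleton. If $i\ge\tau+2$, the same holds for $p_{i+1}$ and $b_{i+1}$, because by (F5) row $i+1$ can only be treated by Case 2 or 3. Either way, the four sets give at most three red neighbours.

\paragraph{The resulting partition is almost reduced.}
For $i>j$, let $c_i$ be the part formed from row $i$. If $j=0$, keep $t_1$. If $j\ge1$ and $p_j=r_j$, put $c_i=a_i$ and keep $t_i$ for $i\le j$. If $j\ge1$ and $p_j=l_j$, put $c_i=b_i$ for $i\le j$ and $t_i=t'_i$ for $i<j$. All other $t_i$ are empty. Condition (R1) follows from (I1), from (R1) for $A$ and $B$, and from the remark on the sink above. We check (R2)--(R5) at each index $i\ge1$, with $e$ deleted.
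\begin{itemize}
\item Let $i>j$. Then $r_i\notin V(A)$ and $l_i,l_{i+1}\notin V(B)$, so $r_i$ is adjacent to neither $l_i$ nor $l_{i+1}$. Thus (R3) and (R4) are vacuous, and (R2) is (I2). Condition (R5) matters only when $i=1$ and $j=0$. It then follows from (R5) for $A$, since $a_1\cup p_1\subseteq c_1$.
\item Let $i<j$. The conditions are inherited unchanged from $A$ or $B$.
\item Let $i=j$ and $p_j=r_j$. By~\eqref{eq:lists}, $c_{j+1}$ is adjacent to $l_j$ or to $c_j$ only if $a_{j+1}$ was. So the conditions are inherited from $A$.
\item Let $i=j$ and $p_j=l_j$. Then $t_j=\varnothing$. Since $l_{j+1}\notin V(B)$, it is adjacent to neither $c_j$ nor $r_j$. Only the second half of (R4) remains. If $j\ge2$ and $l_j\sim r_j$, then by (R1) and (R4) for $B$, the part $b_j$ was adjacent to none of $p_{j+1},b_{j+1},t'_j$. Hence $c_j\not\sim c_{j+1}$.
\end{itemize}
This completes the induction.
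\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Let $e$ be the edge of the outer triangle that avoids the root. Then $G_e=G$ and $\alpha=\beta=1$. Apply Lemma~\ref{lem:main}. By (R5), all $t_i$ are empty. Merge the parts $c_i$ with $i\ge2$ into one, starting from the largest index. Each new part has at most three neighbours, and no other part has more than seven. At most five parts remain, and we merge them in any order.
\end{proof}

\section{Conclusion}

Together with the construction of~\cite{KL}, Theorem~\ref{thm:planar} shows that the maximum twin-width of a planar graph is $7$. An invariant of the same kind might improve the bounds of~\cite{HJ} for bipartite planar graphs and $1$-planar graphs, which are $6$ and $16$.

For treewidth $k$, Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the maximum twin-width up to a factor $1-O(\log\log k/\log k)$. We do not know the true order of the error term, nor whether the value $2^k$ is attained for infinitely many $k$.

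\end{document}
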